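\documentclass[a4paper,notitlepage]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\st}{\,;\,}
\newcommand{\spec}[1]{\sigma\bigl(#1\bigr)}

\title{Weak Coupling on Regular Metric Trees with\\
  Long Range Potentials: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

\maketitle

\begin{abstract}
  Let $\Gamma$ be a regular metric tree of dimension $d$, and let $V$
  be a symmetric potential comparable to $(1+|x|)^{-\gamma}$. For
  $1<\gamma\leq d\leq 2$, $\gamma\neq 2$, Ekholm, Enblom and
  Kova\v{r}\'{\i}k found the order of $\inf\sigma(-\Delta-\alpha V)$
  as $\alpha\to0+$. We give a short, self-contained proof of their
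  theorem. The lower bound comes from the fundamental theorem of
  calculus, averaged over paths in the tree, and the Cauchy-Schwarz
  inequality. The upper bound comes from a single test function. The
  same two estimates cover the cases $\gamma<d$ and $\gamma=d$, and
  they do not require $d\leq2$.
\end{abstract}

\section{Introduction}

On the real line, an attractive short range potential with a small
coupling constant $\alpha$ creates a bound state whose energy is of
order $\alpha^2$, \cite{simon}. If the potential decays so slowly
that it is not integrable, the order changes and depends on the rate
of decay, see \cite{bgs,klaus}.

The picture on a regular metric tree of dimension $d$ is similar. For
short range potentials and $1\leq d<2$, Kova\v{r}\'{\i}k showed in
\cite{kov} that the energy is of order $\alpha^{2/(2-d)}$. Potentials
decaying like $|x|^{-\gamma}$, with $1<\gamma\leq d\leq2$ and
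$\gamma\neq2$, were treated by Ekholm, Enblom and Kova\v{r}\'{\i}k in
\cite{eek}. They obtained the order $\alpha^{2/(2-\gamma)}$, with an
additional logarithmic factor when $\gamma=d$.

The difficult half of their theorem is the lower bound on the
spectrum. In \cite{eek} the problem is first moved to the half-line
by the orthogonal decomposition of \cite{ns}. A comparison operator
is then diagonalized by means of the Weyl-Titchmarsh-Kodaira theorem,
and the trace of its Birman-Schwinger operator is estimated from the
asymptotics of Bessel functions, separately for $\gamma<d<2$, for
$\gamma=d$ and for $d=2$.

The purpose of this note is to give a proof that needs none of these
steps. We work on the tree itself, and the only input from spectral
theory is the variational formula for the bottom of the spectrum. In
Section \ref{sec:reduction} the potential energy is bounded in terms
of one explicit integral; see Lemma \ref{lem:paths}. In Section
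\ref{sec:bottom} this integral is estimated by a change of variables,
and a test function shows that the estimate has the right order; see
Lemma \ref{lem:S}.

Several of the ideas have earlier sources. Variational methods were
used in place of the Birman-Schwinger principle for other weak
coupling problems in \cite{fmv,efk-p}. Averaging over paths is the
method of random paths from the theory of electrical networks, see
\cite{lp}. Our test function is, up to scaling, the one used in
\cite[Sec.~5]{eek} for $\gamma=d$. The closest relatives of Lemma
\ref{lem:paths} that we know are the weighted Sobolev interpolation
inequalities on the half-line in \cite{efk}, and the heat kernel
bounds of Frank and Kova\v{r}\'{\i}k \cite{fk}. The latter contain
the same quotient of branching functions, and their half-line
version, integrated in time, gives the lemma for symmetric functions
up to a constant. Those bounds assume volume doubling and rest on the
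theorem of Grigor'yan and Saloff-Coste, whereas the argument below is
direct. No result of the works just mentioned is used in the proof.

\section{Main Result}

We write $f\approx g$ if $f/g$ lies between two positive constants on
the whole range of the variable, and $f(\alpha)\asymp g(\alpha)$,
$\alpha\to0+$, if this holds for all sufficiently small $\alpha>0$.
The terminology for trees is recalled in Section \ref{sec:trees}.

\begin{thm} \label{thm:main}
  Let $1<\gamma<2$ and $d\geq\gamma$, and let $-\Delta$ be the
  Neumann Laplacian on a regular metric tree $\Gamma$ of dimension
  $d$. Put $\tilde V(x)=V(|x|)$, where $V$ is a measurable function
  with
  \begin{displaymath}
    V(t)\approx(1+t)^{-\gamma},\quad t>0.
  \end{displaymath}
  \begin{enumerate}[{\normalfont (i)}]
  \item For $\gamma<d$,
    \begin{displaymath}
      \inf\spec{-\Delta-\alpha\tilde V}
      \asymp-\alpha^{\frac{2}{2-\gamma}},\quad\alpha\to0+.
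    \end{displaymath}
  \item For $\gamma=d$,
    \begin{displaymath}
      \inf\spec{-\Delta-\alpha\tilde V}
      \asymp-\left|\alpha\log\alpha\right|^{\frac{2}{2-\gamma}},
      \quad\alpha\to0+.
    \end{displaymath}
  \end{enumerate}
\end{thm}

\begin{rem}
  For $d\leq2$ this is exactly \cite[Theorem 2.1]{eek}. The
  restriction $d\leq2$ has been dropped because the proof never uses
  it.
\end{rem}

\section{Preliminaries on Regular Metric Trees}
\label{sec:trees}

The setting is that of \cite{eek}; see \cite{ns,solomyak} for
background.

\subsection{The Branching Function}

Let $\Gamma$ be a metric tree with root $o$, and let $|x|$ be the
distance from $o$ to $x$, which we call the \emph{level} of $x$. A
point $y$ is a \emph{descendant} of $x$, written $y\succeq x$, if the
path from $o$ to $y$ contains $x$. The branching number $b(x)$ counts
the edges leaving a vertex $x$ in the direction away from the root,
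and equals $1$ if $x$ is not a vertex. As usual, $b(o)=1$, and
$b\geq2$ at all other vertices.

\begin{defn}
  We call $\Gamma$ \emph{regular} if $b(x)$ depends only on $|x|$. It
  has \emph{dimension} $d$ if its branching function
  $g(t)=\#\{x\in\Gamma\st|x|=t\}$ satisfies
  \begin{displaymath}
    g(t)\approx(1+t)^{d-1},\quad t\geq0.
  \end{displaymath}
\end{defn}

From now on $\Gamma$ is such a tree. Since $g$ at least doubles
across each level of vertices other than the root, a bounded part of
$\Gamma$ contains only finitely many vertices. By regularity, all
$g(t)$ points of level $t$ have equally many descendants at a given
level $\tau\geq t$. Each of the $g(\tau)$ points of level $\tau$
descends from exactly one of them, so
\begin{equation} \label{eq:count}
  \#\{y\succeq x\st|y|=\tau\}=\frac{g(\tau)}{g(|x|)},
  \quad\tau\geq|x|.
\end{equation}
Integrals over $\Gamma$ are taken with respect to length. For
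$F\geq0$ they can be computed level by level:
\begin{equation} \label{eq:levels}
  \int_\Gamma F(x)\,dx=\int_0^\infty\sum_{|x|=t}F(x)\,dt.
\end{equation}

\subsection{The Schr\"odinger Operator and Its Quadratic Form}

The space $H^1(\Gamma)$ consists of the continuous functions $f$ on
$\Gamma$ that are of class $H^1$ on every edge and satisfy
$f,f'\in L^2(\Gamma)$. The Neumann Laplacian $-\Delta$ is generated
by the form $\int_\Gamma|f'|^2\,dx$ on this space. For $L>0$ and a
bounded measurable $V\geq0$, set
\begin{displaymath}
  q_L[f]=\int_\Gamma\left(|f'|^2+L^{-2}|f|^2\right)dx
  \quad\textrm{ and }\quad
  S(L)=\sup_{0\neq f\in H^1(\Gamma)}
  \frac{\int_\Gamma\tilde V|f|^2\,dx}{q_L[f]}.
\end{displaymath}
The quadratic form of $-\Delta-\alpha\tilde V+L^{-2}$ is
$q_L[f]-\alpha\int_\Gamma\tilde V|f|^2\,dx$. Hence, by the
variational principle, for every $\alpha>0$,
\begin{equation} \label{eq:criterion}
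  \inf\spec{-\Delta-\alpha\tilde V}\geq-L^{-2}
  \quad\Longleftrightarrow\quad
  \alpha S(L)\leq1.
\end{equation}

\section{Reduction to an Explicit Integral}
\label{sec:reduction}

\begin{lem} \label{lem:paths}
  For every bounded measurable $V\geq0$ and every $L>0$,
  \begin{displaymath}
    S(L)\leq2\int_0^L\!\!\int_0^\infty
    V(t)\,\frac{g(t)}{g(t+s)}\,dt\,ds.
  \end{displaymath}
\end{lem}

\begin{proof}
  Let $f\in H^1(\Gamma)$ and put $F=|f'|+|f|/L$, so that
  $\int_\Gamma F^2\leq2q_L[f]$. Fix a point $x$ of level $t$, and let
  $P$ be a path from $x$ to one of its descendants of level $t+L$.
  For every $y\in P$ we have $|f(x)|\leq|f(y)|+\int_P|f'|$. Taking
  the mean over $y\in P$ gives
  \begin{equation} \label{eq:onepath}
    |f(x)|\leq\int_PF(y)\,dy.
  \end{equation}
  By \eqref{eq:count} there are $g(t+L)/g(t)$ such paths. Their union
  is the set $T_x=\{y\succeq x\st|y|\leq t+L\}$, and a point
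  $y\in T_x$ lies on $g(t+L)/g(|y|)$ of them. The average of
  \eqref{eq:onepath} over all the paths therefore reads
  \begin{displaymath}
    |f(x)|\leq\int_{T_x}\frac{g(t)}{g(|y|)}\,F(y)\,dy.
  \end{displaymath}
  For $0\leq s\leq L$, the set $T_x$ has $g(t+s)/g(t)$ points of
  level $t+s$. So the Cauchy-Schwarz inequality and \eqref{eq:levels}
  give
  \begin{displaymath}
    |f(x)|^2
    \leq\int_{T_x}\frac{g(t)^2}{g(|y|)^2}\,dy\int_{T_x}F^2\,dy
    =\int_0^L\frac{g(t)}{g(t+s)}\,ds\int_{T_x}F^2\,dy.
  \end{displaymath}
  The sets $T_x$ with $|x|=t$ are pairwise disjoint, and hence
  \begin{displaymath}
    \sum_{|x|=t}|f(x)|^2\leq2q_L[f]\int_0^L\frac{g(t)}{g(t+s)}\,ds.
  \end{displaymath}
  Now multiply by $V(t)$, integrate over $t>0$ and use
  \eqref{eq:levels}.
\end{proof}

\section{Bounds on the Bottom of the Spectrum}
\label{sec:bottom}

In this section $c$ and $C$ denote positive constants that depend
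only on $\Gamma$ and $V$ and may change from line to line. The two
cases of Theorem \ref{thm:main} differ only through the function
\begin{equation} \label{eq:ell}
  \ell(L)=\int_{1/L}^1r^{d-\gamma-1}\,dr=
  \begin{cases}
    \dfrac{1-L^{\gamma-d}}{d-\gamma}, & \gamma\neq d,\\[2ex]
    \log L, & \gamma=d.
  \end{cases}
\end{equation}

\begin{lem} \label{lem:S}
  Let $1<\gamma<2$, $d\geq1$ and $V(t)\approx(1+t)^{-\gamma}$. Then
  there are constants $K_1,K_2>0$ such that
  \begin{displaymath}
    K_1L^{2-\gamma}\ell(L)\leq S(L)\leq K_2L^{2-\gamma}\ell(L),
    \quad L\geq2.
  \end{displaymath}
\end{lem}

\begin{proof}
  For $0<s\leq L$, the substitution $1+t=sr$ gives
  \begin{displaymath}
    \begin{split}
      \int_0^\infty V(t)\,\frac{g(t)}{g(t+s)}\,dt
      &\leq C\int_0^\infty\frac{(1+t)^{d-\gamma-1}}{(1+t+s)^{d-1}}\,dt
      =Cs^{1-\gamma}\int_{1/s}^\infty
      \frac{r^{d-\gamma-1}}{(1+r)^{d-1}}\,dr\\
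      &\leq Cs^{1-\gamma}\left(\int_{1/L}^1r^{d-\gamma-1}\,dr
        +\int_1^\infty r^{-\gamma}\,dr\right)\\
      &\leq Cs^{1-\gamma}\ell(L).
    \end{split}
  \end{displaymath}
  In the last step we used that $\gamma>1$ and
  $\ell(L)\geq\ell(2)>0$. Since $\gamma<2$, we may integrate over
  $0<s<L$, and Lemma \ref{lem:paths} yields the upper bound.

  For the lower bound take $f(x)=\max\{2-|x|/L,0\}$, which belongs to
  $H^1(\Gamma)$. It vanishes for $|x|\geq2L$ and satisfies
  $|f|\leq2$ and $|f'|\leq1/L$, so
  \begin{displaymath}
    q_L[f]\leq\frac{5}{L^2}\int_0^{2L}g(t)\,dt\leq CL^{d-2}.
  \end{displaymath}
  Since $f\geq1$ for $|x|\leq L$, the substitution $1+t=Lr$ gives
  \begin{displaymath}
    \int_\Gamma\tilde V|f|^2\,dx
    \geq c\int_0^{L-1}(1+t)^{d-\gamma-1}\,dt
    =cL^{d-\gamma}\ell(L).
  \end{displaymath}
  Dividing, we obtain $S(L)\geq cL^{2-\gamma}\ell(L)$.
\end{proof}

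\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\beta=\alpha$ in case (i) and $\beta=|\alpha\log\alpha|$ in
  case (ii). For a fixed $A>0$, put
  \begin{displaymath}
    L=(A/\beta)^{\frac{1}{2-\gamma}}.
  \end{displaymath}
  As $\alpha\to0+$, we have $L\to\infty$ and
  $(\log L)/|\log\alpha|\to1/(2-\gamma)$. Thus, by \eqref{eq:ell},
  \begin{displaymath}
    \alpha L^{2-\gamma}\ell(L)=A\,\frac{\alpha}{\beta}\,\ell(L)
    \to\theta A,
  \end{displaymath}
  where $\theta=1/(d-\gamma)$ in case (i) and $\theta=1/(2-\gamma)$
  in case (ii).

  Set $A_1=2/(\theta K_1)$ and $A_2=1/(2\theta K_2)$. For all
  sufficiently small $\alpha$, Lemma \ref{lem:S} shows that
  $\alpha S(L)>1$ if $A=A_1$, and that $\alpha S(L)<1$ if $A=A_2$.
  By \eqref{eq:criterion},
  \begin{displaymath}
    -(\beta/A_2)^{\frac{2}{2-\gamma}}
    \leq\inf\spec{-\Delta-\alpha\tilde V}
    <-(\beta/A_1)^{\frac{2}{2-\gamma}},
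  \end{displaymath}
  which proves both (i) and (ii).
\end{proof}

\begin{rem}
  Lemma \ref{lem:S} also covers $1\leq d<\gamma<2$. In that range the
  choice $L=(A/\alpha)^{1/(2-d)}$ gives
  $\alpha L^{2-\gamma}\ell(L)\to A/(\gamma-d)$, and the same argument
  shows that
  $\inf\spec{-\Delta-\alpha\tilde V}\asymp-\alpha^{2/(2-d)}$. This is
  the order found in \cite{kov} for potentials of faster decay.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bgs}
  R.~Blankenbecler, M.~L.~Goldberger, and B.~Simon.
  The bound states of weakly coupled long-range one-dimensional
  quantum Hamiltonians.
  \emph{Ann. Physics}, 108:69--78, 1977.

\bibitem{eek}
  T.~Ekholm, A.~Enblom, and H.~Kova\v{r}\'{\i}k.
  Schr\"odinger operators on regular metric trees with long range
  potentials: weak coupling behavior.
  arXiv:0809.1845, 2008.

\bibitem{efk}
  T.~Ekholm, R.~L.~Frank, and H.~Kova\v{r}\'{\i}k.
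  Eigenvalue estimates for Schr\"odinger operators on metric trees.
  arXiv:0710.5500, 2007.

\bibitem{efk-p}
  T.~Ekholm, R.~L.~Frank, and H.~Kova\v{r}\'{\i}k.
  Weak perturbations of the $p$-Laplacian.
  arXiv:1312.5191, 2013.

\bibitem{fk}
  R.~L.~Frank and H.~Kova\v{r}\'{\i}k.
  Heat kernels of metric trees and applications.
  arXiv:1108.6145, 2011.

\bibitem{fmv}
  R.~L.~Frank, S.~Morozov, and S.~Vugalter.
  Weakly coupled bound states of Pauli operators.
  arXiv:0903.5333, 2009.

\bibitem{klaus}
  M.~Klaus.
  A remark about weakly coupled one-dimensional Schr\"odinger
  operators.
  \emph{Helv. Phys. Acta}, 52:223--229, 1979.

\bibitem{kov}
  H.~Kova\v{r}\'{\i}k.
  Weakly coupled Schr\"odinger operators on regular metric trees.
  arXiv:math-ph/0608013, 2006.

\bibitem{lp}
  R.~Lyons and Y.~Peres.
  \emph{Probability on Trees and Networks}.
  Cambridge University Press, 2016.

\bibitem{ns}
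  K.~Naimark and M.~Solomyak.
  Eigenvalue estimates for the weighted Laplacian on metric trees.
  \emph{Proc. London Math. Soc.}, 80:690--724, 2000.

\bibitem{simon}
  B.~Simon.
  The bound state of weakly coupled Schr\"odinger operators in one
  and two dimensions.
  \emph{Ann. Physics}, 97:279--288, 1976.

\bibitem{solomyak}
  M.~Solomyak.
  On the spectrum of the Laplacian on regular metric trees.
  \emph{Waves Random Media}, 14:S155--S171, 2004.

\end{thebibliography}

\end{document}
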